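\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath,lmodern,hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}

\newcommand{\HA}{\textbf{(A)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[An elementary proof of intertwining relations]{An elementary proof of the intertwining relations for one-dimensional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnefont and Joulin proved that a weighted gradient intertwines a one-dimensional diffusion semigroup with a Feynman-Kac semigroup. We give a short proof which requires neither essential self-adjointness nor a uniqueness theorem for parabolic equations. After a Laplace transform and one integration, the difference of the two sides solves an ordinary differential equation for the original generator, and it vanishes by the Cauchy-Schwarz inequality. The convex version of the relation is then recovered under fewer assumptions.
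\end{abstract}

\maketitle

\section{Introduction}

Since the work of Bakry and \'Emery \cite{BE}, commuting a gradient with a Markov semigroup has been a standard route to Poincar\'e and logarithmic Sobolev inequalities. Putting a weight in the gradient widens the scope of the method. Chafa\"i and Joulin \cite{CJ} did so for birth-death processes, and Bonnefont and Joulin \cite{BJ} for diffusions on the line. The main result of \cite{BJ}, Theorem 3.2 there, is the identity
\[
a\,(P_tf)' = P_{a,t}^{V_a}(a f'),
\]
where $a$ is a positive weight and $(P_{a,t}^{V_a})_{t\geq0}$ is an explicit Feynman-Kac semigroup. It comes with a convex version, Theorem 3.5 there.

For the generators the identity is the product rule, and the whole difficulty lies in passing to the semigroups. In \cite{BJ} this is done by $L^2$ uniqueness for a parabolic equation, which rests on a quoted theorem on the essential self-adjointness of Schr\"odinger operators. In the multi-dimensional extensions of Arnaudon, Bonnefont and Joulin \cite{ABJ} and Huguet \cite{Hu}, uniqueness is proved by a space-time energy estimate with cut-off functions. Supersymmetry \cite{De,Jo,Sh2,BJ2} intertwines $e^{-tD^*D}$ and $e^{-tDD^*}$ for a closed gradient $D$, but one must then identify the domain of $DD^*$ with that of the Feynman-Kac generator. Finally, for one particular weight the identity is a form of Siegmund duality, which is treated through Feller's boundary classification \cite{CR,AOW}.

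The aim of this note is to show that these tools can be dispensed with. On the line every function is a gradient. We may therefore take a primitive of the difference of the two resolvents, and we obtain a solution of $\cL z=\lambda z$ with finite energy, where $\cL$ is the original generator. The weight, the potential and the time variable have all disappeared, and a few lines of calculus give $z=0$. Beyond calculus, the proof uses only the spectral theorem and the injectivity of the Laplace transform.

Section 2 sets up the notation. Section 3 proves the two results of \cite{BJ}, which are Theorems \ref{theo:main} and \ref{theo:convex} below. Section 4 illustrates the role of the assumptions.

\section{Preliminaries}

We keep the notation of \cite{BJ}. In particular $\cC_0^\infty(\R)$ and $\cC_+^\infty(\R)$ are the sets of smooth functions which are compactly supported and positive, respectively. Let
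\[
\cL f := \sigma^2 f''+bf'.
\]
Assumption \HA{} means that $b\in\cC^\infty(\R)$, that $\sigma\in\cC_+^\infty(\R)$, and that the line is complete for the metric $dx/\sigma$, that is,
\begin{equation}\label{eq:complete}
\int_{-\infty}^0\frac{dx}{\sigma}=\int_0^{+\infty}\frac{dx}{\sigma}=+\infty .
\end{equation}
Let $U$ be a primitive of $-b/\sigma^2$. Then
\begin{equation}\label{eq:div}
\cL f=\sigma^2e^{U}\big(e^{-U}f'\big)',
\end{equation}
so $\cL$ is symmetric on $\cC_0^\infty(\R)$ for the possibly infinite measure $d\mu:=\sigma^{-2}e^{-U}dx$. The energy of a locally absolutely continuous function $f$ is
\[
\cE_\mu(f,f):=\int_\R e^{-U}(f')^2\,dx ,
\]
and $\cD(\cE_\mu)$ is the closure of $\cC_0^\infty(\R)$ for the norm $(\|f\|_{L^2(\mu)}^2+\cE_\mu(f,f))^{1/2}$. This closed form defines a self-adjoint extension of $\cL$ and a semigroup $(P_t)_{t\geq0}$. By the spectral theorem, the semigroup is strongly continuous and contractive on $\cD(\cE_\mu)$.

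Given $a\in\cC_+^\infty(\R)$, put $\nabla_af:=af'$ and $d\mu_a:=(\sigma/a)^2d\mu$, so that
\begin{equation}\label{eq:isom}
\|\nabla_af\|^2_{L^2(\mu_a)}=\cE_\mu(f,f).
\end{equation}
Define also
\begin{equation}\label{eq:La}
\cL_af:=\cL f+2\sigma a\Big(\frac{\sigma}{a}\Big)'f',\qquad
V_a:=\frac{\cL_a a}{a}-b',\qquad \cL_a^{V_a}:=\cL_a-V_a .
\end{equation}
The product rule gives $\cL_a(af')=a\big(\sigma^2f'''+(2\sigma\sigma'+b)f''\big)+f'\cL_aa$, whence the relation of \cite{BJ} between the generators:
\begin{equation}\label{eq:gen}
\nabla_a\cL f=\cL_a^{V_a}\nabla_af .
\end{equation}
As the coefficients are smooth, it holds for every distribution $f$.

The operator $\cL_a^{V_a}$ is symmetric on $\cC_0^\infty(\R)$ in $L^2(\mu_a)$. It is also non-positive, as noticed in \cite{BJ2}. Indeed, writing $g\in\cC_0^\infty(\R)$ as $\nabla_ak$, we get from \eqref{eq:gen} and \eqref{eq:div}
\[
\int_\R g\,\cL_a^{V_a}g\,d\mu_a=\int_\R e^{-U}k'\,(\cL k)'\,dx=-\int_\R(\cL k)^2\,d\mu .
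\]
Its Friedrichs extension thus generates a contraction semigroup $(P_{a,t}^{V_a})_{t\geq0}$ on $L^2(\mu_a)$. When $V_a$ is bounded from below, this is the Feynman-Kac semigroup of \cite{BJ}.

\section{Intertwining relations}

Completeness enters only through the following lemma.

\begin{lemme}\label{lemme:ode}
Assume \HA{} and let $\lambda>0$. If $z\in\cC^2(\R)$ has finite energy and satisfies $\cL z=\lambda z$, then $z=0$.
\end{lemme}

\begin{proof}
Put $F:=e^{-U}zz'$. By \eqref{eq:div},
\begin{equation}\label{eq:F}
F'=e^{-U}\Big((z')^2+\frac{\lambda z^2}{\sigma^2}\Big)\geq0,
\qquad\text{hence}\qquad
\frac{\lambda F^2}{\sigma^2}\leq e^{-U}(z')^2\,F' .
\end{equation}
If $z$ is not identically zero, then $F$ is not constant, so $F(x_0)\neq0$ for some $x_0$. Being monotone, $F$ has no zero on one of the two half-lines with endpoint $x_0$. Call it $J$. By the Cauchy-Schwarz inequality,
\[
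\lambda\Big(\int_J\frac{dx}{\sigma}\Big)^2
\leq\int_Je^{-U}(z')^2\,dx\,\int_J\frac{F'}{F^2}\,dx .
\]
We may take $J=[x_0,+\infty)$ if $F(x_0)>0$ and $J=(-\infty,x_0]$ otherwise. The last integral is then at most $1/|F(x_0)|$, which contradicts \eqref{eq:complete}.
\end{proof}

Here is the main theorem. The lower bound on $V_a$ assumed in \cite{BJ} plays no part in the proof, so we omit it.

\begin{theo}[Bonnefont-Joulin]\label{theo:main}
Assume \HA{} and let $a\in\cC_+^\infty(\R)$. For every $f\in\cD(\cE_\mu)$ we have, in $L^2(\mu_a)$,
\begin{equation}\label{eq:main}
\nabla_aP_tf=P_{a,t}^{V_a}\nabla_af,\qquad t\geq0 .
\end{equation}
\end{theo}

\begin{proof}
By \eqref{eq:isom} the operator $\nabla_a$ is bounded from $\cD(\cE_\mu)$ to $L^2(\mu_a)$. Both sides of \eqref{eq:main} are therefore bounded continuous functions of $t$ with values in $L^2(\mu_a)$, and it suffices to show that their Laplace transforms agree. At $\lambda>0$ these transforms are $\nabla_au$ and $v$, where
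\[
u:=(\lambda-\cL)^{-1}f,\qquad v:=(\lambda-\cL_a^{V_a})^{-1}\nabla_af .
\]
Testing against $\cC_0^\infty(\R)$ shows that $(\lambda-\cL)u=f$ and $(\lambda-\cL_a^{V_a})v=\nabla_af$ in the sense of distributions.

Let $z$ be a primitive of the locally integrable function $u'-v/a$. Then $\nabla_az=\nabla_au-v$ lies in $L^2(\mu_a)$, so $z$ has finite energy. Using \eqref{eq:gen} twice,
\[
\nabla_a(\lambda-\cL)z=(\lambda-\cL_a^{V_a})(\nabla_au-v)=\nabla_af-\nabla_af=0 .
\]
Thus $(\lambda-\cL)z$ is a constant $c$. Replacing $z$ by $z-c/\lambda$, we have $\cL z=\lambda z$. Since $z$ is continuous, this equation and \eqref{eq:div} show that $z\in\cC^2(\R)$. Lemma \ref{lemme:ode} gives $z=0$, hence $\nabla_au=v$.
\end{proof}

Two ingredients above are classical. Resolvents are a standard way to study intertwinings, see Shigekawa \cite{Sh1}, and integrating $F'/F^2$ is a familiar device in Liouville theorems, see for instance \cite{RS}. Nor do we claim the statement of Lemma \ref{lemme:ode} as new: written for $\nabla_az$, it is a limit-point property of Hartman-Rellich type, cf.\ \cite{Ha,CG}. The simplification comes from working with the primitive $z$, for which this property reduces to \eqref{eq:F}.

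No uniqueness statement is hidden in our choice of the Friedrichs extension. Taking $\lambda$ large, the proof applies unchanged to every self-adjoint extension of $\cL_a^{V_a}$ which is bounded from above.

The same proof gives the relation of \cite[Theorem 3.3]{BJ} on a compact interval, with Neumann conditions for $\cL$ and Dirichlet conditions for $\cL_a^{V_a}$. There $u'$ and $v$ vanish at both endpoints, hence so do $z'$ and $F$. The monotone function $F$ is then zero, and $z=0$ by \eqref{eq:F}.

\medskip

We turn to the convex version, for which we need the probabilistic form of the semigroups. Let $X$ and $X^a$ be the diffusions with generators $\cL$ and $\cL_a$. Let $\tau_n$ be the exit time of $X^a$ from $(-n,n)$ and $\zeta:=\lim_n\tau_n$ its explosion time. If $W$ is smooth and bounded from below, the semigroup of the Friedrichs extension of $\cL_a-W$ is given by the Feynman-Kac formula
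\begin{equation}\label{eq:FK}
P_{a,t}^Wg(x)=\E_x\Big[g(X_t^a)\,e^{-\int_0^tW(X_s^a)\,ds}\,1_{\{t<\zeta\}}\Big],
\end{equation}
which also defines it on bounded functions. We write $P_{a,t}$ when $W=0$, so that $P_t=P_{\sigma,t}$. For $g$ bounded and smooth, local parabolic regularity shows that \eqref{eq:FK} is continuous on $[0,+\infty)\times\R$ and is a classical solution of $\partial_tu=(\cL_a-W)u$ for $t>0$. We refer to \cite{Az,FOT} for these standard facts.

Let $\cI$ be an open interval and let $\varphi:\cI\to\R$ be smooth, with $\varphi''>0$ and $1/\varphi''$ concave. Put $\Theta(x,y):=\varphi''(x)\,y^2$. Let $\cC_0^\infty(\R,\cI)$ be the set of functions $f:\R\to\cI$ with $f'\in\cC_0^\infty(\R)$. The next statement contains \cite[Theorem 3.5]{BJ}, where it is further assumed that $X^a$ does not explode and that $\varphi'''$ has constant sign.

\begin{theo}\label{theo:convex}
Assume \HA, that $X$ is non-explosive, and that $a\in\cC_+^\infty(\R)$ is such that $V_a$ is bounded from below. Let $f\in\cC_0^\infty(\R,\cI)$ satisfy
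\begin{equation}\label{eq:sign}
\Big(\frac{\sigma}{a}\Big)'\,\varphi'''(P_tf)\,(P_tf)'\geq0,\qquad t\geq0 .
\end{equation}
Then
\[
\Theta(P_tf,\nabla_aP_tf)\leq P_{a,t}^{2V_a}\,\Theta(f,\nabla_af),\qquad t\geq0 .
\]
\end{theo}

\begin{proof}
When $\mu$ is infinite, $f$ need not belong to $L^2(\mu)$, so we first check that \eqref{eq:main} holds for $f$. As $X$ does not explode, It\^o's formula gives $P_tf=f+\int_0^tP_s\cL f\,ds$. Both $\cL f$ and $\nabla_af$ lie in $\cC_0^\infty(\R)$. Hence Theorem \ref{theo:main}, applied to $\cL f$, and \eqref{eq:gen} yield
\[
\nabla_aP_tf=\nabla_af+\int_0^tP_{a,s}^{V_a}\cL_a^{V_a}\nabla_af\,ds=P_{a,t}^{V_a}\nabla_af .
\]
The two extreme terms are continuous, so they agree everywhere.

Put $\psi:=1/\varphi''$. The Cauchy-Schwarz inequality in \eqref{eq:FK} now gives
\[
(\nabla_aP_tf)^2\leq P_{a,t}^{2V_a}\Big(\frac{(\nabla_af)^2}{\psi(f)}\Big)\;P_{a,t}\big(\psi(f)\big),
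\]
and it remains to show that $P_{a,t}(\psi(f))\leq\psi(P_tf)$. For $0\leq s<t$ the function $u_s:=P_{t-s}f$ takes its values in the compact interval $f(\R)\subset\cI$ and satisfies $(\partial_s+\cL)u_s=0$. By \eqref{eq:La}, the concavity of $\psi$ and \eqref{eq:sign},
\[
(\partial_s+\cL_a)\,\psi(u_s)
=\sigma^2\psi''(u_s)(u_s')^2-2\sigma a\Big(\frac{\sigma}{a}\Big)'\frac{\varphi'''(u_s)}{\varphi''(u_s)^2}\,u_s'\leq0 .
\]
It\^o's formula then gives
\[
\E_x\big[\psi\big(u_{s\wedge\tau_n}(X^a_{s\wedge\tau_n})\big)\big]\leq\psi(P_tf(x)).
\]
Since $\psi>0$, we may restrict the expectation to the event $\{t<\zeta\}$. Letting $s\uparrow t$ and $n\to+\infty$, Fatou's lemma yields the required inequality.
\end{proof}

For $a=\sigma$, combining the Cauchy-Schwarz inequality with the concavity of $1/\varphi''$ is a known alternative to the joint convexity of $\Theta$, cf.\ Chafa\"i \cite{Ch}. The last step is close to Steiner's comparison of $P_{a,t}f$ with $P_tf$ for monotone $f$ and $a$ \cite{St}. The positivity of $\psi$ is what makes an explosion of $X^a$ harmless.

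\section{Examples}

First take $\sigma=1$ and $b(x)=x^3$, so that $X$ explodes. For $a=1$ the potential $V_a(x)=-3x^2$ is unbounded from below, while for $a(x)=e^{x^4/4}$ we find $V_a=0$ and $\cL_ag=g''-x^3g'$. Theorem \ref{theo:main} covers both weights. In general, any two weights give semigroups which are conjugate by a multiplication operator, and $V_a=0$ for $a=e^{-U}$, cf.\ \cite{BJ}. Dropping the lower bound on $V_a$ is thus an economy in the proof rather than a real extension of the theorem.

Completeness, on the other hand, cannot simply be dropped. Take $\sigma(x)=1+x^2$, $b=\sigma\sigma'$ and $a=\sigma$. In the variable $y=\arctan x$ we have $\nabla_a=\partial_y$, $\cL=\cL_a=\partial_y^2$ and $V_a=0$. Both semigroups are the Dirichlet heat semigroup of $(-\pi/2,\pi/2)$. Lemma \ref{lemme:ode} fails for $z=e^{\sqrt{\lambda}\,y}$. The relation \eqref{eq:main} fails for $f=\cos y$ and $t>0$, since its left-hand side is $-e^{-t}\sin y$, whereas its right-hand side vanishes at $\pm\pi/2$.

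\end{document}
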